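# A short proof of the support theorem for singular stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Schönbauer proved that the support of the BPHZ model is the closure of the smooth models whose renormalisation lies in a single coset of the renormalisation group. They deduced a Stroock–Varadhan theorem for subcritical singular SPDEs. We give a short proof, which also removes their four technical assumptions. A deterministic blow-up argument shows that the coset is a continuous function of the model. Perturbations of white noise that leave its low moments exactly unchanged then show that the support is a whole level set of this function. We also show by an example that one formulation of the original theorem needs a small correction.

## 1 Introduction

The aim of this note is to give a short proof of the support theorem of Hairer and Schönbauer [HS22]. Its prototype is due to Stroock and Varadhan [SV72]: the support of a Stratonovich diffusion is the closure of the trajectories obtained by replacing the noise with a smooth control. The result of [HS22] concerns subcritical systems
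$$\partial_t u_i=\mathcal L_iu_i+F_i(u,\nabla u,\dots)+\sum_{j\le n}F_i^j(u,\nabla u,\dots)\,\xi_j \tag{1.1}$$
on a torus, driven by independent white noises in space or in space-time.

The theory of [Hai14, BHZ19, BCCH21] attaches to (1.1) a space of models, a renormalisation group $\mathcal G_-$ acting on it, and a continuous solution map $\Phi$. For $g\in\mathcal G_-$ and smooth $f$, write $Z(g,f)$ for the canonical lift of $f$ renormalised by $g$. Then $\Phi(Z(g,f))$ is the classical solution of
$$\partial_t \varphi_i=\mathcal L_i\varphi_i+F_i(\varphi,\nabla \varphi,\dots)+\sum_{j\le n}F_i^j(\varphi,\nabla \varphi,\dots)\,f_j+(\Upsilon_ig)(\varphi,\nabla \varphi,\dots), \tag{1.2}$$
where $\Upsilon g$ is the counterterm determined by $g$. If $\xi_\varepsilon$ is a mollification of $\xi$ and $g_\varepsilon$ is its BPHZ character, the models $\hat Z^\varepsilon=Z(g_\varepsilon,\xi_\varepsilon)$ converge in probability to the BPHZ model $\hat Z$. Since $g_\varepsilon$ usually diverges, a support theorem has to say which counterterms should appear in (1.2).

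### 1.1 The main theorem

We work throughout under Assumption 1 of Section 2.

**Theorem 1.1.** *There are a closed connected Lie subgroup $H\subset\mathcal G_-$ and an element $g_\star\in\mathcal G_-$ such that*
$$\operatorname{supp}\hat Z=\overline{\{Z(g,f):g\in g_\star H,\ f\in C_c^\infty\}}=\bigcap_{\varepsilon>0}\overline{\bigcup_{\varepsilon'<\varepsilon}\operatorname{supp}\hat Z^{\varepsilon'}}. \tag{1.3}$$
*Moreover, there are $b_\varepsilon\to1$ in $\mathcal G_-$ with $b_\varepsilon g_\varepsilon\in g_\star H$.*

Since $\mathcal G_-$ acts by homeomorphisms, this also describes the support of $h\hat Z$ for every $h\in\mathcal G_-$. For solutions it gives the following.

**Theorem 1.2.** *Suppose that (1.1) satisfies the hypotheses of [BCCH21], and let $\mathcal X$ be a metric space of solutions in which $\Phi$ is continuous. Fix $h\in\mathcal G_-$ and let $u=\Phi(h\hat Z)$. Then $\operatorname{supp}u$ is the closure in $\mathcal X$ of the solutions of (1.2) with $f$ smooth and $g\in hg_\star H$.*

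*Furthermore, the approximations $\tilde u^\varepsilon=\Phi(Z(hb_\varepsilon g_\varepsilon,\xi_\varepsilon))$ converge to $u$ in probability, satisfy $\operatorname{supp}\tilde u^\varepsilon\subset\operatorname{supp}u$, and*
$$\operatorname{supp}u=\bigcap_{\varepsilon>0}\overline{\bigcup_{\varepsilon'<\varepsilon}\operatorname{supp}\tilde u^{\varepsilon'}}. \tag{1.4}$$

**Remark 1.3.** These are the theorems of [HS22, Secs 1.1 and 3.2], with two differences. First, we use only Assumptions 2–4 of that paper. Its Assumptions 5–8, which concern trees of degree zero and the constraints between renormalisation constants, are not needed. Second, besides the version with the correction $b_\varepsilon$, [HS22] also states (1.4) without it. The uncorrected identity holds for models, by (1.3), and it holds for solutions whenever $g_\varepsilon\in g_\star H$ for small $\varepsilon$. For solutions in general it is false, as Appendix A shows.

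**Remark 1.4.** When solutions are not function-valued, the initial condition in (1.2) is a fixed datum plus the value at time $0$ of an explicit function of $Z(g,f)$, see [BCCH21]. As observed in [HS22], this value depends only on $f$ at negative times. After taking the closure, the controls used for the initial condition and for the equation can therefore be chosen independently.

Support theorems for SPDEs without renormalisation go back to works such as [BMS95], and the approach through rough paths to [LQZ02]. A recent controllability argument for geometric rough paths is given in [BGN26]. Particular singular equations were treated by Chouk and Friz [CF18] and by Tsatsoulis and Weber [TW18]. As far as we know, [HS22] contains the only proof in the present generality.

Several ideas used below come from [HS22]. One shifts the noise by stationary smooth random functions, and measures the effect of a shift by comparing two BPHZ characters. One uses non-Gaussian shifts at small scales to reach trees with many noises. The obstructions are the linear combinations of trees whose symmetrised kernels vanish. Like that paper, we use the BPHZ theorem and its continuity in the noise as a black box, though we quote [HSt24] in place of [CH16].

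### 1.2 Outline

The proof in [HS22] has two long parts, and we replace both.

The first shows that the obstructions generate a Hopf ideal which the BPHZ characters almost annihilate. This requires several auxiliary Hopf algebras and estimates on Feynman diagrams. In Section 3 we instead define $H$ as the stabiliser of all polynomial identities satisfied by canonical lifts, so that it is a group by definition. A blow-up argument then shows that $Z(g,f)\mapsto gH$ is continuous. This argument was suggested by the closedness of orbits of unipotent groups, see [CG90]. Beyond this we need only an upper bound on $H$, which Section 4 obtains by writing down one identity for each obstruction.

The second constructs the shift by a fixed point argument over a hierarchy of scales. In Section 5 we instead resample some coordinates of the white noise from a law whose first $m-1$ moments are Gaussian. This leaves the constants of all trees with fewer than $m$ noises unchanged, and changes those with $m$ noises by an explicit linear term. There are no nonlinear errors to estimate, so trees of degree zero need no special treatment.

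## 2 Notations and assumptions

### 2.1 Conventions

The noise $\xi=(\xi_1,\dots,\xi_n)$ lives on $\mathbf D=\mathbb R\times\mathbb T^{d-1}$ or $\mathbf D=\mathbb T^d$. Functions on $\mathbf D$ are identified with periodic functions on $\mathbb R^d$, and $\Omega=C^\infty(\mathbf D,\mathbb R^n)$. We fix a scaling $\mathfrak s$ with positive integer entries summing to $|\mathfrak s|$. Distances $|x|$ and lengths $|k|$ of multi-indices refer to $\mathfrak s$. We fix $\rho\in C_c^\infty$ with integral $1$ and write $\eta_\varepsilon=\rho_\varepsilon*\eta$.

### 2.2 Regularity structures

We use the reduced regularity structure built in [BHZ19] from a normal, complete, subcritical rule. A tree has a root $o$ and kernel edges $e=(e^-,e^+)$, with $e^-$ nearer to the root. An edge has a type $\mathfrak t(e)$ and a derivative decoration $\mathfrak e(e)$. A vertex $v$ has a polynomial decoration $\mathfrak n(v)$ and may carry a noise $\Xi_{i(v)}$.

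Let $m(\tau)$ be the number of noises in $\tau$, let $\beta_{\mathfrak t}$ be the order of the kernel $K_{\mathfrak t}$, and put
$$\deg\tau=\sum_e\big(\beta_{\mathfrak t(e)}-|\mathfrak e(e)|\big)+\sum_v|\mathfrak n(v)|-m(\tau)\frac{|\mathfrak s|}2 .$$
The structure is graded by $|\tau|=\deg\tau-\kappa m(\tau)$ for a sufficiently small $\kappa>0$. As usual, the kernels annihilate polynomials up to a sufficiently high degree and $\mathcal I(X^k)=0$. Thus every leaf carries a noise.

**Assumption 1.**

1. Every vertex carries at most one noise, and noises are not differentiated.
2. Every kernel edge satisfies $\beta_{\mathfrak t(e)}>|\mathfrak e(e)|$, and every tree with a kernel edge satisfies $\deg\tau>-|\mathfrak s|/2$.
3. Each $K_{\mathfrak t}$ is compactly supported and smooth away from $0$. Near $0$ it agrees with a kernel $K^\infty_{\mathfrak t}$ that is homogeneous of degree $\beta_{\mathfrak t}-|\mathfrak s|$.

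Let $\mathscr T$ be the finite set of unplanted trees with $\deg\tau\le0$, $m(\tau)\ge2$ and $\mathfrak n(o)=0$. The characters that vanish on all other trees form a subgroup $G\subset\mathcal G_-$, which contains the BPHZ characters of centred noises. We work in $G$ and identify it with $\mathbb R^{\mathscr T}$, so its unit $1$ is the zero vector.

The root of $\tau\in\mathscr T$ carries a noise or has at least two edges. Hence no proper subtree contains all the noises of $\tau$, and the extraction–contraction formula for the renormalisation map has the form
$$M^g\tau=\tau+g(\tau)\mathbf 1+\sum_{k\ne0}\ell_k(g)X^k+\sum_{m(\sigma)<m(\tau)}P_\sigma(g)\,\sigma . \tag{2.1}$$
Here $\ell_k$ is linear in the values of $g$ on trees obtained from $\tau$ by lowering $\mathfrak n$, and $P_\sigma$ is a polynomial in the values of $g$ on trees with fewer noises than $\tau$. Similarly,
$$(gh)(\tau)=g(\tau)+h(\tau)+P'_\tau(g,h), \tag{2.2}$$
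where the polynomial $P'_\tau$ involves only trees with fewer noises than $\tau$, and vanishes if $g$ or $h$ vanishes on all of those. In particular, $G$ is nilpotent and simply connected.

Let $\mathcal M$ be the closure of $\{Z(g,f):g\in G,\ f\in\Omega\}$ in the space of admissible models. It is a Polish space. The group $G$ acts on it continuously, with $aZ(g,f)=Z(ag,f)$, see [BHZ19, Sec. 6].

Multiplying the noise by $t\in\mathbb R$ gives the *dilations* $\delta_t$. They act on $G$ by the homomorphisms $(\delta_tg)(\tau)=t^{m(\tau)}g(\tau)$, and on $\mathcal M$ by $\Pi_x\tau\mapsto t^{m(\tau)}\Pi_x\tau$. The map $(t,Z)\mapsto\delta_tZ$ is continuous, and
$$\delta_tZ(g,f)=Z(\delta_tg,tf),\qquad \delta_0Z=Z(1,0).$$

We also need the shift operator of Hairer and Mattingly.

**Lemma 2.1.** *There is a continuous map $(w,Z)\mapsto T_wZ$ from $\Omega\times\mathcal M$ to $\mathcal M$ with $T_wZ(g,f)=Z(g,f+w)$.*

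*Proof.* We recall the argument of [HM18, proof of Thm 5.1]. Enlarge the structure by allowing any $\Xi_i$ to be replaced by a new symbol $\tilde\Xi_i$ of small positive degree. Mark with a tilde the model obtained by renormalising the canonical lift of $(f,w)$ by $g$. All new trees have positive degree, so by [Hai14, Prop. 3.31, Thm 5.14] this model is a locally Lipschitz function of $Z(g,f)$ and $w$.

The substitution $\mathscr S\colon\Xi_i\mapsto\Xi_i+\tilde\Xi_i$ commutes with $M^g$, so $Z(g,f+w)$ is given by $\mathbf\Pi=\tilde{\mathbf\Pi}\mathscr S$. Define multiplicative maps $\mathscr S_x$ by $\mathscr S_xX=X$ and
$$\mathscr S_x\Xi_i=\Xi_i+\tilde\Xi_i+w_i(x)\mathbf 1,\qquad \mathscr S_x\mathcal I\tau=\mathcal I\mathscr S_x\tau+\big[\tilde{\mathcal J}(x)\mathscr S_x\tau\big]_{\ge|\mathcal I\tau|}.$$
Here $\mathcal J(x)$ is the Taylor jet of [Hai14, Sec. 5], and the bracket discards monomials of degree below $|\mathcal I\tau|$. The recentring maps $F_x$, for which $\Pi_x=\mathbf\Pi F_x$, are multiplicative and satisfy $F_x(\mathcal I+\mathcal J(x))=\mathcal IF_x$. Induction on trees therefore gives $\mathscr SF_x=\tilde F_x\mathscr S_x$, and so $\Pi_x=\tilde\Pi_x\mathscr S_x$.

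Since $\mathscr S_x$ does not lower degrees, $\Pi$ is locally Lipschitz in $Z(g,f)$ and $w$ for the model norm. For admissible models this also controls $\Gamma$, by [Hai14, Thm 5.14]. The map now extends by density. ∎

By density, $T_w$ commutes with $G$, and we have $\delta_tT_w=T_{tw}\delta_t$ and $\delta_t(gZ)=(\delta_tg)(\delta_tZ)$.

### 2.3 Driving noises

Let $\mathbf\Pi^f$ denote the canonical lift of $f$. The BPHZ character of a smooth, centred, stationary noise $\eta$ is the unique $g^\eta\in G$ with
$$\mathbb E\,(\mathbf\Pi^\eta M^{g^\eta}\tau)(0)=0\qquad\text{for all }\tau\in\mathscr T. \tag{2.3}$$
Call an $\mathbb R^n$-valued random distribution $\eta$ on $\mathbf D$ *tame*, with constant $C$, if it is centred and stationary and every smooth cylindrical functional $\Psi$ satisfies the spectral gap inequality
$$\operatorname{Var}\Psi(\eta)\le C\,\mathbb E\|D\Psi(\eta)\|^2_{L^2(\mathbf D)} . \tag{2.4}$$
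White noise is tame with constant $1$. We use the following form of the BPHZ theorem, due to Hairer and Steele [HSt24, Thm 2.33 ff.]. See also [BH23, Thms 1 and 3].

**Theorem 2.2.** *If $\eta$ is tame, then $Z(g^{\eta_\varepsilon},\eta_\varepsilon)$ converges in probability to a model $Z^\eta$. If the $\eta_j$ are tame with a common constant and converge in law to $\eta$, then $Z^{\eta_j}\to Z^\eta$ in law.*

The statement in [HSt24] is written on $\mathbb R^d$. Its proof applies (2.4) only to functionals of the noise in a bounded region. For these, the periodic extension of a tame noise satisfies the inequality on $\mathbb R^d$, so the proof covers $\mathbf D$ as well.

From now on $\hat Z=Z^\xi$ and $S=\operatorname{supp}\hat Z$.

**Lemma 2.3.** *We have $T_wS\subset S$ for every $w\in\Omega$. If $\eta$ is tame and $\eta-\xi\in\Omega$ almost surely, then the limit*
$$c^\eta=\lim_{\varepsilon\to0}g^{\xi_\varepsilon}(g^{\eta_\varepsilon})^{-1}$$
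*exists in $G$, and $c^\eta Z^\eta\in S$ almost surely.*

*Proof.* Let $w$ be compactly supported. Then $T_w\hat Z=\lim T_{w_\varepsilon}\hat Z^\varepsilon$ is $\hat Z$ evaluated at $\xi+w$. By the Cameron–Martin theorem it lies in $S$ almost surely, so the closed set $T_w^{-1}S$ contains $S$. General $w$ follow by continuity.

Now put $c_\varepsilon=g^{\xi_\varepsilon}(g^{\eta_\varepsilon})^{-1}$. Then
$$c_\varepsilon Z(g^{\eta_\varepsilon},\eta_\varepsilon)=T_{(\eta-\xi)_\varepsilon}\hat Z^\varepsilon\longrightarrow T_{\eta-\xi}\hat Z\in S$$
in probability, while $Z(g^{\eta_\varepsilon},\eta_\varepsilon)\to Z^\eta$. Apply the latter models to (2.1) with $g=c_\varepsilon$ and test against a function of integral $1$. By induction on $m(\tau)$ and then on $\deg\tau$, every term other than $c_\varepsilon(\tau)$ converges in probability. Hence $c_\varepsilon(\tau)$ converges too. ∎

## 3 A support theorem for random models

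### 3.1 The subgroup $H$

This subsection is deterministic.

**Definition 3.1.** An *observable* is a continuous function $Q\colon\mathcal M\to\mathbb R$ such that, for every $f\in\Omega$, the map $(g,t)\mapsto Q(Z(g,tf))$ is a polynomial, of degree bounded independently of $f$.

Observables form a vector space which is stable under $Q\mapsto Q\circ a$ for $a\in G$, and under $Q\mapsto Q\circ\delta_t$. On the models $Z(g,f)$, and so by density on $\mathcal M$, the function $Q\circ\delta_t$ is a polynomial $\sum_jt^jQ_j$ of bounded degree in $t$. Each $Q_j$ is a linear combination of finitely many $Q\circ\delta_t$. Thus $Q=\sum_jQ_j$ is a finite sum of observables that are *homogeneous*, in the sense that $Q_j\circ\delta_t=t^jQ_j$.

Let $I$ be the space of observables that vanish on all canonical lifts $Z(1,f)$, and set
$$I(Z)=\{Q: Q(T_wZ)=0\text{ for all }w\in\Omega\},\qquad \mathcal Z=\{Z\in\mathcal M: I\subset I(Z)\}.$$
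The set $\mathcal Z$ is closed and contains the canonical lifts. It is stable under dilations because $I$ is. We define
$$H=\{h\in G: h\mathcal Z=\mathcal Z\}.$$

**Lemma 3.2.** *If $a\in G$ and $a\mathcal Z\cap\mathcal Z\ne\emptyset$, then $a\in H$.*

*Proof.* We first show that $I(Z)=I$ for every $Z\in\mathcal Z$. Suppose that $Q\in I(Z)\setminus I$. Since $I\subset I(Z)$, we may subtract those homogeneous components of $Q$ that lie in $I$. We can thus assume that the top component $Q_j$ is not in $I$. But for every $w\in\Omega$,
$$0=t^{-j}Q(T_{tw}Z)=\sum_{i\le j}t^{i-j}Q_i(T_w\delta_{1/t}Z)\longrightarrow Q_j(Z(1,w))\qquad(t\to\infty),$$
which is a contradiction.

Since $T_w$ commutes with $a$, we have for every model $Z$
$$Q\in I(aZ)\iff Q\circ a\in I(Z). \tag{3.1}$$
If both $Z$ and $aZ$ lie in $\mathcal Z$, this says that $Q\mapsto Q\circ a$ maps $I$ onto itself. Applying (3.1) to an arbitrary model $Z'$ then shows that $aZ'\in\mathcal Z$ if and only if $Z'\in\mathcal Z$. ∎

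In particular,
$$H=\{h\in G:Z(h,0)\in\mathcal Z\}. \tag{3.2}$$
So $H$ is closed and stable under dilations. The path $t\mapsto\delta_th$ shows that it is connected.

**Proposition 3.3.** *There is a continuous $G$-equivariant map $\pi\colon\mathcal M\to G/H$ with $\pi(Z(g,f))=gH$. Its fibres are*
$$\pi^{-1}(gH)=\overline{\{Z(g',f):g'\in gH,\ f\in\Omega\}}.$$

*Proof.* We claim that if $Z_j\in\mathcal Z$ and $g_jZ_j$ converges, then the cosets $g_jH$ have bounded representatives.

Put $\|g\|=\max_\tau|g(\tau)|^{1/m(\tau)}$, so that $\|\delta_tg\|=|t|\,\|g\|$. Replacing $(g_j,Z_j)$ by $(g_jh_j,h_j^{-1}Z_j)$ with $h_j\in H$, we may assume that $g_j$ minimises $\|\cdot\|$ on $g_jH$. Suppose that $t_j=1/\|g_j\|\to0$ along a subsequence. Along a further subsequence, $a_j=\delta_{t_j}g_j$ converges to some $a$. Since $H$ is stable under dilations, $\|a_jh\|\ge1$ for all $h\in H$. The same then holds for $a$, so $a\notin H$. On the other hand,
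$$\delta_{t_j}Z_j=a_j^{-1}\,\delta_{t_j}(g_jZ_j)\longrightarrow a^{-1}Z(1,0)=Z(a^{-1},0).$$
The left side lies in the closed set $\mathcal Z$, so $a\in H$ by (3.2). This contradiction proves the claim.

Consequently, if $g_jZ_j\to Z$ with $Z_j\in\mathcal Z$, then along a subsequence
$$g_j=a_jh_j,\qquad h_j\in H,\qquad a_j\to a,\qquad Z=\lim ah_jZ_j\in a\mathcal Z. \tag{3.3}$$
Every $Z\in\mathcal M$ is such a limit, with canonical lifts as the $Z_j$. So the sets $a\mathcal Z$ cover $\mathcal M$. By Lemma 3.2, those belonging to different cosets are disjoint. Define $\pi=aH$ on $a\mathcal Z$. Continuity follows by applying (3.3) to every subsequence of a convergent sequence. The description of the fibres is (3.3) with canonical lifts as the $Z_j$. ∎

### 3.2 Proof of the main theorem

The cosets $\pi(\hat Z^\varepsilon)=g_\varepsilon H$ are deterministic and converge in probability to $\pi(\hat Z)$. Hence there is $g_\star\in G$ with
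$$g_\varepsilon H\to g_\star H,\qquad S\subset\pi^{-1}(g_\star H). \tag{3.4}$$
In the situation of Lemma 2.3 it follows that
$$\pi(Z^\eta)=(c^\eta)^{-1}g_\star H\qquad\text{almost surely.} \tag{3.5}$$
We will use several times that if $x_j\to x$ in $G/H$, then $x_j=b_jx$ with $b_j\to1$ in $G$.

Let $H_\star=g_\star Hg_\star^{-1}$ be the stabiliser of $g_\star H$. Sections 4 and 5 prove the following.

**Proposition 3.4.** *We have $hS\subset S$ for every $h\in H_\star$.*

*Proof of Theorem 1.1, assuming Proposition 3.4.* The noises $\eta^\lambda=\xi-\xi_\lambda$ are tame with constant $(1+\|\rho\|_{L^1})^2$, and tend to $0$ as $\lambda\to0$. So $Z^{\eta^\lambda}\to Z(1,0)$ in law. Write $c_\lambda=c^{\eta^\lambda}$. By (3.5) and the continuity of $\pi$, we have $c_\lambda^{-1}g_\star H=a_\lambda H$ with $a_\lambda\to1$. Then $g_\star a_\lambda^{-1}c_\lambda^{-1}\in H_\star$, so Lemma 2.3 and Proposition 3.4 give
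$$g_\star a_\lambda^{-1}Z^{\eta^\lambda}=(g_\star a_\lambda^{-1}c_\lambda^{-1})\,c_\lambda Z^{\eta^\lambda}\in S\qquad\text{almost surely.}$$
Letting $\lambda\to0$, we find that $Z(g_\star,0)\in S$. Applying $H_\star$ and the shifts $T_f$ shows that $Z(g,f)\in S$ for all $g\in g_\star H$ and $f\in\Omega$. Together with (3.4) and Proposition 3.3, this gives
$$S=\pi^{-1}(g_\star H).$$
As $C_c^\infty$ is dense in $\Omega$, this is the first equality in (1.3).

The last set in (1.3) contains $S$ because $\hat Z^\varepsilon\to\hat Z$ in probability. Conversely, each of its points is a limit of models $Z_j$ with $\pi(Z_j)=g_{\varepsilon_j}H$ and $\varepsilon_j\to0$, so it lies in $\pi^{-1}(g_\star H)$. The existence of $b_\varepsilon$ follows from (3.4). ∎

*Proof of Theorem 1.2.* Since $\Phi$ is continuous, $\operatorname{supp}u$ is the closure of $\Phi(hS)$. The first statement thus follows from (1.3). The models $hb_\varepsilon\hat Z^\varepsilon$ take values in $hS$ and converge in probability to $h\hat Z$, which gives the remaining statements. ∎

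## 4 Constraints on the subgroup

### 4.1 The kernel of a tree

For $1\le L<\infty$ put $K^L_{\mathfrak t}(x)=L^{\beta_{\mathfrak t}-|\mathfrak s|}K_{\mathfrak t}(L^{-\mathfrak s}x)$. This kernel agrees with $K^\infty_{\mathfrak t}$ on a ball of radius of order $L$. Let $\mathcal D_0$ be the space of $\psi\in C_c^\infty(\mathbb R^d,\mathbb R^n)$ with $\int\psi=0$. For $\tau\in\mathscr T$ and $\psi\in\mathcal D_0$, set
$$W^L_\tau(\psi)=\int\prod_eD^{\mathfrak e(e)}K^L_{\mathfrak t(e)}(y_{e^-}-y_{e^+})\prod_v(y_v-y_o)^{\mathfrak n(v)}\prod_{v\text{ with noise}}\psi_{i(v)}(y_v)\,dy .$$
All vertices, including the root, are integrated over $\mathbb R^d$, starting from the leaves. We write $W^L_\tau(\psi;z)$ for the same expression with each $\psi_{i(v)}(y_v)$ replaced by $\psi_{i(v)}(y_v-z_v)$.

**Lemma 4.1.** *The quantity $W^\infty_\tau(\psi;z)$ is well defined, and $W^L_\tau(\psi;z)\to W^\infty_\tau(\psi;z)$ as $L\to\infty$, uniformly in $z$.*

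*Proof.* Write $y_v-y_o$ as the sum of the increments along the path from $o$ to $v$, and expand. This turns $W^L_\tau$ into a linear combination of *diagrams* of the same shape and degree, with no polynomials at the vertices and with edge kernels
$$J^L_e(x)=(-x)^{\ell(e)}D^{\mathfrak e(e)}K^L_{\mathfrak t(e)}(x).$$
Put $\beta_e=\beta_{\mathfrak t(e)}-|\mathfrak e(e)|+|\ell(e)|>0$. Then $|D^kJ_e^L(x)|\lesssim|x|^{\beta_e-|\mathfrak s|-|k|}$, uniformly in $L\le\infty$.

Fix a diagram. Its value is $\int u_o$, where $u_e=J^L_e*u_{e^+}$, and $u_v$ is the product of the $u_e$ with $e^-=v$ and of the test function at $v$, if there is one. Let $\tau_v$ be the part of the diagram rooted at $v$, and set
$$\nu_v=\frac12-\frac{\deg\tau_v}{|\mathfrak s|},\qquad \nu_e=\nu_{e^+}-\frac{\beta_e}{|\mathfrak s|}.$$
By Assumption 1, $\nu_v=1$ at leaves and $\nu_v<1$ elsewhere. Also $\nu_e\ge0$. Indeed $\deg\tau\le0$, while what remains after removing $e$ and $\tau_{e^+}$ has degree at least $-|\mathfrak s|/2$.

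For $0<\alpha\le1$ let $E^\alpha=L^{1/\alpha}(\mathbb R^d)\cap L^\infty(\mathbb R^d)$. These spaces decrease as $\alpha$ grows. By Hölder's and Young's inequalities,
$$E^\alpha\cdot E^{\alpha'}\subset E^{1\wedge(\alpha+\alpha')},\qquad E^\alpha*E^{\alpha'}\subset E^{\alpha+\alpha'-1}\ \text{ if }\alpha+\alpha'>1 .$$
We show inductively that, uniformly in $z$, each $u_e$ converges in $E^{\alpha_e}$ for some $\alpha_e>\nu_e$, and each $u_v$ with $v$ not a leaf converges in $E^{\alpha_v}$ for some $\alpha_v>\nu_v$.

* If $e^+$ is a leaf, then $\int\psi=0$ gives $|u_e(y)|\lesssim(1+|y-z_{e^+}|)^{\beta_e-|\mathfrak s|-1}$. Any $\alpha_e$ slightly above $\nu_e$ will do.
* If $v$ is not a leaf and carries a noise, take $\alpha_v=1$. If it carries no noise and has $k$ edges above it, then $\sum_e\nu_e=\nu_v+(k-1)/2$, and we take $\alpha_v=1\wedge\sum_e\alpha_e$.
* If $e^+$ is not a leaf, write $J^L_e=J^1_e+(J^L_e-J^1_e)$. The first term is integrable. The second converges in $E^{\alpha'}$ whenever $0<\alpha'<1-\beta_e/|\mathfrak s|$, and this upper bound exceeds $\nu_e\ge0$. For $\alpha'$ close to it, take $\alpha_e=\alpha_{e^+}+\alpha'-1>\nu_e$.

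At the root, either there is a noise or $k\ge2$. Since $\nu_o\ge\frac12$, we get $\alpha_o=1$ in both cases. ∎

We write $W_\tau=W^\infty_\tau$ and extend this linearly in $\tau$.

### 4.2 Identities satisfied by canonical lifts

**Proposition 4.2.** *Let $\sigma$ be a linear combination of trees of $\mathscr T$ with $m$ noises, such that $W_\sigma(\psi)=0$ for all $\psi\in\mathcal D_0$. If $h\in H$ vanishes on all trees with fewer than $m$ noises, then $h(\sigma)=0$.*

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi\ge0$ and $\int\chi=1$. We extend the map $f\mapsto W_\sigma(\chi\cdot(f-\langle f,\chi\rangle))$ to an observable, by running the recursion of Lemma 4.1 on modelled distributions.

*Step 1: construction.* Identify smooth functions with their Taylor lifts. Let $\mathcal R$ be the reconstruction operator, and let $\mathcal K_e$ be the abstract integration operator associated with $D^{\mathfrak e(e)}K_{\mathfrak t(e)}$. Given a diagram and a model $Z\in\mathcal M$, attach to every noise of type $i$ the modelled distribution
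$$\chi\cdot\big(\Xi_i-\langle\mathbf\Pi\Xi_i,\chi\rangle\mathbf 1\big).$$
Its reconstruction has compact support and integral zero. Let $U_v$ be the product of this factor, if $v$ carries a noise, and of the $U_e$ with $e^-=v$, where
$$U_e=\sum_{k\le\ell(e)}\binom{\ell(e)}k(-y)^{\ell(e)-k}\,\mathcal K_e\big(y^kU_{e^+}\big)+(J^\infty_e-J^1_e)*\mathcal RU_{e^+} .$$
Here $y$ is the coordinate function. By construction $\mathcal RU_e=J^\infty_e*\mathcal RU_{e^+}$.

The products are allowed because the rule is normal. By the reconstruction, multiplication and Schauder theorems [Hai14, Thms 3.10, 4.7, 5.12], the operations $\mathcal R$, $\mathcal K_e$ and the product are continuous on compact sets, jointly in their arguments and in $Z$. Starting from Taylor expansions of high enough order, every $U$ belongs locally to some $\mathcal D^\gamma$ with $\gamma>0$.

It remains to control the behaviour at infinity. Outside $\operatorname{supp}\chi$, each $U$ is the lift of a smooth function, and $\mathcal R$ is multiplicative there. We claim that outside a large ball, $\mathcal RU_v$ and $\mathcal RU_e$ lie in $E^{\alpha_v}$ and $E^{\alpha_e}$ and depend continuously on $Z$.

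Products are treated as in Lemma 4.1. So are edges ending at a leaf, where only compact support and vanishing integral were used. For any other edge, split $\mathcal RU_{e^+}$ with a fixed cutoff into an element of $E^{\alpha_{e^+}}$ and a compactly supported distribution. The first part is treated as in Lemma 4.1. The second contributes $O(|y|^{\beta_e-|\mathfrak s|})$ at infinity, which lies in $E^{\alpha'}\subset E^{\alpha_e}$. All derivatives of $J_e^\infty-J^1_e$ also lie in $E^{\alpha'}$. Hence the last term in $U_e$ is a smooth function that depends continuously on $Z$, and the induction closes.

Since $\alpha_o=1$, the integral $\int\mathcal RU_o$ is a continuous function of $Z$. Summing over the diagrams of $\sigma$ defines a continuous function $Q$ on $\mathcal M$. For the smooth model $Z(g,tf)$, each $\Pi_x\tau$ is polynomial in $(g,t)$, and $\mathcal R$ and $\mathcal K_e$ are given by formulas that are affine in $\Pi$ and linear in $U$. So $Q$ is an observable.

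*Step 2: canonical lifts.* For $Z(1,f)$, reconstruction is multiplicative everywhere. Hence
$$Q(Z(1,f))=W_\sigma\big(\chi\cdot(f-\langle f,\chi\rangle)\big)=0 .$$
Thus $Q\in I$, and $Q(Z(h,0))=0$ by (3.2).

*Step 3: the model $Z(h,0)$.* This model vanishes on every tree with between $1$ and $m-1$ noises. So $\mathcal RU_v=0$ for $v\ne o$, and each $\mathcal K_e$ reduces to the abstract symbol $\mathcal I$.

Let $\tau$ be a tree of $\sigma$, and let $X_v$ stand for a polynomial decoration at $v$. The sum of $U_o(x)$ over the diagrams of $\tau$ is then obtained by decorating the vertices of the underlying tree according to the polynomial
$$\prod_v(X_v-X_o)^{\mathfrak n(v)}\prod_{v\text{ with noise}}\ \sum_k\frac{D^k\chi(x)}{k!}X_v^k ,$$
up to trees of positive degree.

Recentring at $0$ acts trivially on any tree $\tau'$ that occurs, since its branches have fewer than $m$ noises. Therefore $(\Pi_0\tau')(0)=(\mathbf\Pi^0M^h\tau')(0)=h(\tau')$, with $h(\tau')=0$ for $\tau'\notin\mathscr T$. By translation invariance, $(\Pi_x\tau')(x)=h(\tau')$ for all $x$. Since $\mathcal RU(x)=(\Pi_xU(x))(x)$ and the terms containing $X_o$ drop out, we obtain
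$$0=Q(Z(h,0))=h(\sigma)\int\chi^m+\sum_{k=(k_1,\dots,k_m)\ne0}C_k\int D^{k_1}\chi\cdots D^{k_m}\chi .$$
The sum is finite, and the $C_k$ do not depend on $\chi$. Replace $\chi$ by $L^{-d}\chi(\cdot/L)$, multiply by $L^{(m-1)d}$ and let $L\to\infty$. This gives $h(\sigma)=0$. ∎

## 5 Construction of the shifts

### 5.1 Changing a single moment

Fix $m\ge2$, and fix $\psi\in\mathcal D_0$ with $\|\psi\|_{L^2}=1$, supported in the ball of radius $r$ about the origin. For small $\lambda>0$ and $z\in\mathbf D$, let $\psi_z$ be the periodisation of $\lambda^{-|\mathfrak s|/2}\psi(\lambda^{-\mathfrak s}(\cdot-z))$.

Let $\omega$ be a Poisson process on $\mathbf D$ with intensity $\lambda^{-|\mathfrak s|}$, independent of $\xi$. Let $\omega^*$ be its Matérn thinning, which keeps the points that have no other point within distance $2r\lambda$. The process $\omega^*$ is stationary, with intensity $\theta\lambda^{-|\mathfrak s|}$ for some $\theta>0$ independent of $\lambda$. The functions $(\psi_z)_{z\in\omega^*}$ are orthonormal.

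Let $\mu_0$ be the standard Gaussian law on $\mathbb R$. Choose a bounded function $q$ with $\int x^jq\,d\mu_0=\mathbf 1_{j=m}$ for $0\le j\le m$. For $|a|\le a_0=1/(2\|q\|_\infty)$, the probability measure $\mu_a=(1+aq)\mu_0$ has density between $\frac12$ and $\frac32$ with respect to $\mu_0$. Given $\omega$ and $\xi$, take independent variables $Y_z$ with law $\mu_a$, and set
$$\eta=\eta^{\lambda,a}=\xi+\sum_{z\in\omega^*}\big(Y_z-\langle\xi,\psi_z\rangle\big)\psi_z .$$
This noise is centred and stationary, and $\eta-\xi\in\Omega$ almost surely.

**Lemma 5.1.** *The noises $\eta^{\lambda,a}$ are tame with a common constant, and converge in law to $\xi$ as $\lambda\to0$, uniformly in $a$.*

*Proof.* Since $\int\psi=0$, every test function $\phi$ satisfies
$$\mathbb E\langle\eta-\xi,\phi\rangle^2\lesssim\lambda^{-|\mathfrak s|}\int_{\mathbf D}\langle\psi_z,\phi\rangle^2\,dz=O(\lambda^2),$$
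which gives the convergence.

For (2.4) we use the usual variance decomposition for mixtures, as in [CM10, CCN21]. Write $\mathbb E_A$ and $\operatorname{Var}_A$ for conditioning on $\omega^*=A$. Then
$$\operatorname{Var}\Psi=\mathbb E\operatorname{Var}_{\omega^*}\Psi+\operatorname{Var}(\mathbb E_{\omega^*}\Psi).$$
Given $\omega^*$, the noise is the independent sum of the $Y_z\psi_z$ and of a white noise on the orthogonal complement of the $\psi_z$. By comparison with $\mu_0$, the law $\mu_a$ satisfies the Poincaré inequality with constant $3$. By tensorisation, the first term is at most $3\,\mathbb E\|D\Psi\|^2_{L^2}$.

For the second term, the Gaussian Poincaré inequality gives, for functions $u$ on $\mathbb R$,
$$|\mu_a(u)-\mu_0(u)|^2=|\operatorname{Cov}_{\mu_0}(aq,u)|^2\le\tfrac14\mu_0(|u'|^2).$$
Applying this to the coordinate along $\psi_z$ yields
$$|\mathbb E_{A\cup\{z\}}\Psi-\mathbb E_A\Psi|^2\le\tfrac14\,\mathbb E_A\|D\Psi\|^2_{L^2(\operatorname{supp}\psi_z)} .$$
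The two laws appearing here are within a factor $2$ of each other.

Adding a point $x$ to $\omega$ either adds $x$ to $\omega^*$, or deletes the points of $\omega^*$ within distance $2r\lambda$ of $x$. There are boundedly many of those, because $\omega^*$ is $2r\lambda$-separated. The resulting change $\Delta_x$ of $\mathbb E_{\omega^*}\Psi$ therefore satisfies
$$|\Delta_x|^2\lesssim\mathbb E_{\omega^*}\|D\Psi\|^2_{L^2(B(x,3r\lambda))}.$$
The Poincaré inequality for Poisson processes [LP18, Thm 18.7] bounds the variance of a functional by the integral of $\mathbb E|\Delta_x|^2$ against the intensity. Thus
$$\operatorname{Var}(\mathbb E_{\omega^*}\Psi)\le\lambda^{-|\mathfrak s|}\int_{\mathbf D}\mathbb E|\Delta_x|^2\,dx\lesssim\mathbb E\|D\Psi\|^2_{L^2},$$
uniformly in $\lambda$ and $a$. ∎

**Lemma 5.2.** *The character $c^\eta$ of Lemma 2.3 vanishes on trees with fewer than $m$ noises. For $\tau\in\mathscr T$ with $m$ noises,*
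$$c^\eta(\tau)=a\,\theta\,\lambda^{\deg\tau}\big(W_\tau(\psi)+o(1)\big)\qquad(\lambda\to0),$$
*where the term $o(1)$ does not depend on $a$.*

*Proof.* The cumulants of $\mu_a$ and $\mu_0$ agree below order $m$ and differ by $a$ at order $m$. Given $\omega$, the cumulants of $\eta$ and $\xi$ therefore agree below order $m$ and differ by $a\sum_{z\in\omega^*}\psi_z^{\otimes m}$ at order $m$. The same is then true of their moments. Averaging over $\omega$ gives
$$\mathbb E\eta^{\otimes j}=\mathbb E\xi^{\otimes j}\quad(j<m),\qquad \mathbb E\eta^{\otimes m}=\mathbb E\xi^{\otimes m}+a\theta\lambda^{-|\mathfrak s|}\int_{\mathbf D}\psi_z^{\otimes m}\,dz .$$

By (2.1) and (2.3), $g^{\eta_\varepsilon}(\tau)$ equals $-\mathbb E(\mathbf\Pi^{\eta_\varepsilon}\tau)(0)$ plus a quantity determined by the moments of order less than $m(\tau)$. So $g^{\eta_\varepsilon}$ and $g^{\xi_\varepsilon}$ agree on trees with fewer than $m$ noises. By (2.2), $c^\eta$ vanishes on these trees, and for $m(\tau)=m$,
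$$c^\eta(\tau)=\lim_{\varepsilon\to0}\big(g^{\xi_\varepsilon}(\tau)-g^{\eta_\varepsilon}(\tau)\big)=a\theta\lambda^{-|\mathfrak s|}\int_{\mathbf D}(\mathbf\Pi^{\psi_z}\tau)(0)\,dz .$$

Unfolding the periodisation and rescaling turns the right side into
$$a\theta\lambda^{\deg\tau}\sum_kW^{1/\lambda}_\tau(\psi;\lambda^{-\mathfrak s}k).$$
Here $k=(0,k_2,\dots,k_m)$ assigns a period of $\mathbf D$ to each noise. Since the $K_{\mathfrak t}$ have compact support, only a fixed finite set of $k$ contributes.

By Lemma 4.1, the term $k=0$ tends to $W_\tau(\psi)$. For $k\ne0$ and fixed $L<\infty$, we have $W^L_\tau(\psi;\lambda^{-\mathfrak s}k)=0$ once $\lambda$ is small. The uniformity in Lemma 4.1 thus shows that the other terms tend to $0$. ∎

### 5.2 Invariance of the support

Divide $\mathscr T$ into classes $\mathscr T_1,\dots,\mathscr T_N$ of trees with the same number of noises and the same degree. Order the classes by increasing number of noises and then by decreasing degree. Let $G_j$ consist of the $g\in G$ that vanish on $\mathscr T_1,\dots,\mathscr T_{j-1}$, so that $G_1=G$ and $G_{N+1}=\{1\}$. By (2.2):

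* each $G_j$ is a normal subgroup, and $G/G_{j+1}$ is parametrised by the values on $\mathscr T_1\cup\dots\cup\mathscr T_j$;
* the restriction $p_j\colon G_j\to(\mathbb R^{\mathscr T_j},+)$ is a homomorphism with kernel $G_{j+1}$, and is invariant under conjugation by $G$.

Put $w_j(\psi)=(W_\tau(\psi))_{\tau\in\mathscr T_j}$, and let $V_j$ be the span of these vectors over $\psi\in\mathcal D_0$. By Proposition 4.2, $p_j(H\cap G_j)$ annihilates the orthogonal complement of $V_j$. Hence
$$p_j(H_\star\cap G_j)=p_j(H\cap G_j)\subset V_j . \tag{5.1}$$

*Proof of Proposition 3.4.* The set $\Sigma=\{h\in H_\star:hS\subset S\}$ is a semigroup. We show that $H_\star\cap G_j\subset\Sigma$ by downward induction on $j$. The case $j=N+1$ is trivial, so assume the statement for $j+1$.

Let the trees of $\mathscr T_j$ have $m$ noises and degree $-\alpha\le0$. Fix $\psi\in\mathcal D_0$ of norm $1$ and $|t|\le a_0$. Let $\eta^\lambda$ be the noise of Section 5.1 with $a=t\lambda^\alpha$, and let $c_\lambda=c^{\eta^\lambda}$. By Lemma 5.2, as $\lambda\to0$,
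$$c_\lambda\to0\ \text{ on }\mathscr T_1\cup\dots\cup\mathscr T_{j-1},\qquad c_\lambda\to t\theta\,w_j(\psi)\ \text{ on }\mathscr T_j .$$
In other words, $c_\lambda$ converges in $G/G_{j+1}$. Its other coordinates may diverge, and we use the induction hypothesis to correct them.

By Lemma 5.1 and Theorem 2.2, $Z^{\eta^\lambda}\to\hat Z$ in law. So (3.5) gives $c_\lambda^{-1}g_\star H=b_\lambda g_\star H$ with $b_\lambda\to1$. The elements $c_\lambda b_\lambda$ lie in $H_\star$ and have the same limit in $G/G_{j+1}$ as the $c_\lambda$.

The groups $H_\star$ and $G/G_{j+1}$ are nilpotent, connected and simply connected, so their exponential maps are diffeomorphisms [CG90, Sec. 1.2]. In exponential coordinates, the projection $H_\star\to G/G_{j+1}$ is linear. It therefore has closed image and a continuous section over that image. Consequently there are $n_\lambda\in H_\star\cap G_{j+1}$ such that $n_\lambda c_\lambda b_\lambda$ converges to some $h\in H_\star$. We have
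$$n_\lambda c_\lambda\to h,\qquad h\in G_j,\qquad p_j(h)=t\theta\,w_j(\psi).$$
By Lemma 2.3 and the induction hypothesis, $n_\lambda c_\lambda Z^{\eta^\lambda}\in S$ almost surely. These models converge in law to $h\hat Z$. Thus $h\hat Z\in S$ almost surely, which means that $h\in\Sigma$.

The additive semigroup $p_j(\Sigma\cap G_j)$ now contains all small multiples, of either sign, of every $w_j(\psi)$. It therefore contains $V_j$. Given $h'\in H_\star\cap G_j$, (5.1) provides $h\in\Sigma\cap G_j$ with $p_j(h)=p_j(h')$. Then $h'h^{-1}\in H_\star\cap G_{j+1}\subset\Sigma$, and so $h'\in\Sigma$. ∎

This completes the proof of Theorems 1.1 and 1.2. The argument also identifies $H$ in terms of the kernels.

**Corollary 5.3.** *The Lie algebra of $H$ is $\bigoplus_jV_j\subset\mathbb R^{\mathscr T}$, and $g_\star H=\{g\in G:Z(g,0)\in S\}$.*

*Proof.* Since $H$ is stable under dilations, its Lie algebra is spanned by vectors $v$ supported on trees with a fixed number $m$ of noises. For such a vector, $\exp v$ vanishes on trees with fewer noises and equals $v$ on those with $m$ noises. So $v\in\bigoplus_jV_j$ by Proposition 4.2. The last proof shows that (5.1) is an equality, so the dimensions agree. The second statement follows from $S=\pi^{-1}(g_\star H)$. ∎

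## Appendix A. The correction in (1.4) is necessary

The second equality in (1.3) does not pass to solutions by continuity alone, because a convergent sequence of solutions can come from an unbounded sequence of models. Consider on $\mathbb R_+\times\mathbb T$, with zero initial data, the system
$$\partial_tu=\partial_x^2u+\xi_1,\qquad \partial_tv=\partial_x^2v+u\xi_1-(\partial_xu)^2+C_0,\qquad \partial_tz=\partial_x^2z+\big(v-\tfrac12u^2\big)\xi_2 .$$
It is of generalised KPZ type, and so is covered by [HS22]. Take $\rho\ge0$ and use the same truncated heat kernel $K$ for all three components. Write $(\partial_t-\partial_x^2)K=\delta+R$ with $R$ smooth, and choose $C_0=-\langle K,R\rangle$. All pairings here are taken on $\mathbf D$.

The trees that could renormalise the third equation contain $\Xi_2$ exactly once, so their BPHZ constants vanish. The only counterterm is $-C_\varepsilon$ in the second equation, where
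$$C_\varepsilon=\mathbb E[\xi_{1,\varepsilon}Y]-\mathbb E[(\partial_xY)^2],\qquad Y=K*\xi_{1,\varepsilon}.$$
By stationarity, $\mathbb E[(\partial_xY)^2]=\mathbb E[Y(\partial_t-\partial_x^2)Y]$. A Taylor expansion then gives
$$C_\varepsilon=-\langle\rho_\varepsilon*K,\rho_\varepsilon*R\rangle=C_0-c_\rho\,\varepsilon^2\langle K,\partial_x^2R\rangle+O(\varepsilon^3),\qquad c_\rho>0 .$$

We may assume that $\langle K,\partial_x^2R\rangle\ne0$. To see this, take a nonzero test function $\chi$ with small support in $\{t>0\}$, even in $x$ and with enough vanishing moments. Every $K+A\chi$ is again a valid truncation. For these kernels the pairing is a quadratic polynomial in $A$, with leading coefficient $-\|\partial_x^2\chi\|_{L^2}^2\ne0$.

Then $d_\varepsilon=C_0-C_\varepsilon$ is nonzero for small $\varepsilon$ and tends to $0$. The BPHZ approximations satisfy $v^\varepsilon-\frac12(u^\varepsilon)^2=d_\varepsilon t$. Thus $z^\varepsilon\to0$, and the limit is supported in $\{z=0\}$.

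On the other hand, the constant control $(0,2/d_\varepsilon)$ lies in the support of the mollified noise, and produces the solution $(0,d_\varepsilon t,t^2)$. So if the correction $b_\varepsilon$ is omitted, the point $(0,0,t^2)$ belongs to the right side of (1.4) but not to the left side.
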